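# A short proof that a fourth-order SPDE samples the Langevin bridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer, Stuart and Voss constructed a fourth-order SPDE, showed that it is globally well posed, and proved that it preserves the law of a conditioned second-order Langevin diffusion. We give a short, self-contained proof of their theorem. It uses a deterministic shift, one energy inequality and one Galerkin limit. It also removes their assumption that the force grows sublinearly.

## 1. The theorem

Fix $m,T>0$ and $x_\pm\in\mathbb R^d$. Write $H=L^2([0,T];\mathbb R^d)$, with norm $\|\cdot\|$, and $V=H^2\cap H^1_0$. A dot denotes the derivative in $t\in[0,T]$, and $\tau\ge0$ is the time variable of the SPDE. Our only assumption is:

**(H)** $f\in C^2(\mathbb R^d;\mathbb R^d)$, the derivatives $Df$ and $D^2f$ are bounded, and $D^2f$ is Lipschitz.

**The target measure.** Let $B$ be a standard Brownian motion in $\mathbb R^d$, and let $v_0\sim N(0,(2m)^{-1}I)$ be independent of $B$. Let $X$ solve
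$$m\,d\dot X=(f(X)-\dot X)\,dt+dB,\qquad X(0)=x_-,\quad \dot X(0)=v_0 .$$
The target $Q$ is the law of $X$ given $X(T)=x_+$. As usual, this means the value at $x_+$ of the version of the conditional law that is weakly continuous near $x_+$. We prove that this version exists.

**The SPDE.** Let $L=-m^2\partial_t^4+\partial_t^2$, and consider the boundary conditions
$$m\ddot x(0)=\dot x(0),\qquad m\ddot x(T)=-\dot x(T).\tag{1}$$
Let $\mathcal L$ be $L$ restricted to the functions in $H^4\cap H_0^1$ that satisfy (1). Let $\bar x$ solve $L\bar x=0$ with (1) and $\bar x(0)=x_-$, $\bar x(T)=x_+$. With $W$ a cylindrical Wiener process on $H$, the equation is
$$dx=\mathcal L(x-\bar x)\,d\tau+\mathcal N(x)\,d\tau+\sqrt2\,dW,\qquad x|_{\tau=0}=x_0.\tag{2}$$
Here, summing over repeated indices and evaluating $f$ and its derivatives at $x$,
$$\begin{aligned}\mathcal N_k(x)={}&-f_i\,\partial_kf_i+m\dot x_i\dot x_j\,\partial^2_{ij}f_k-\dot x_i(\partial_if_k-\partial_kf_i)+m\ddot x_i(\partial_if_k+\partial_kf_i)\\&+m\big(f_k(x_-)\,\partial_t\delta_0-f_k(x_+)\,\partial_t\delta_T\big).\end{aligned}$$
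The term containing $\ddot x$ is defined by one integration by parts. This makes $\mathcal N$ a continuous map from $H^1$ to the dual space $V'$.

A *mild solution* is an adapted process with continuous paths in $H$ such that $x-\bar x\in L^4_{\rm loc}((0,\infty);H^1_0)$ and
$$x(\tau)=\bar x+e^{\tau\mathcal L}(x_0-\bar x)+\int_0^\tau e^{(\tau-\sigma)\mathcal L}\mathcal N(x(\sigma))\,d\sigma+\sqrt2\int_0^\tau e^{(\tau-\sigma)\mathcal L}dW(\sigma).\tag{3}$$
The drift integral may be improper at $0$. No bound on the $H^1$ norm is imposed as $\tau\downarrow0$, so this class contains the weighted class in which uniqueness is proved in [1].

**Theorem.** *Assume (H).*

*(a) For every $x_0\in H$, equation (2) has a unique global mild solution. It satisfies $\mathbb E\sup_{\tau\le\Theta}\|x(\tau)\|^p<\infty$ for all $p,\Theta\in(0,\infty)$.*

*(b) Almost surely, $x\in C((0,\infty);H^1)$.*

*(c) $Q$ is invariant and reversible. That is, if $x_0\sim Q$ is independent of $W$, then $(x_0,x(\tau))$ and $(x(\tau),x_0)$ have the same law.*

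### Previous work

Hairer, Stuart and Voss [1, Theorem 4] proved global well-posedness with finite second moments, $H^1$ regularity at positive times, and invariance. Their proof also gives reversibility. They assume (H) together with $|f(\xi)|\le|\xi|^\beta+c$ for some $\beta<1$, and they suggest in their Remark 5 that a linear term should be admissible. Their proof occupies Sections 3–5 of [1] and consists of nineteen auxiliary statements. I know of no other proof. Hairer [2] later studied the small-mass limit of a periodic analogue, working with local solutions.

### What is new

The theorem above contains that of [1] and allows forces of linear growth. The main contribution is the simpler proof, which rests on three observations.

1. **A shift removes the boundary terms.** After a suitable polynomial is subtracted, the drift has no Dirac terms, and the log-density of $Q$ is continuous on $H^1_0$. Comparing two quadratic forms then gives all we need about $\mathcal L$. This replaces the eigenfunction asymptotics, fractional Sobolev analysis and Fejér projections of [1, §3].
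2. **One inequality controls the dynamics.** It gives both the a priori bound and uniqueness. The Galerkin scheme needed for invariance therefore also constructs the solution, and no separate local theory is needed.
3. **Detailed balance can be tested on bounded sets.** The approximate densities are uniformly bounded there. This replaces the uniform integrability argument, which is where [1] uses sublinear growth.

From [1] I keep the Girsanov formula for the density, the subtraction of the linear solution, and the combination of a subquadratic Gronwall exponent with Fernique's theorem. Deducing reversibility from finite-dimensional approximations goes back to [3, 4]. The compactness argument is modelled on the classical one for the two-dimensional Navier–Stokes equations. Inequality (10) below is a local monotonicity condition in the sense of [5, 6]. No result of these papers is used.

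Besides textbook analysis and Kolmogorov's continuity test, we use two classical facts.

- **Fernique's theorem.** The norm $N$ of a Gaussian element of a separable Banach space has *Gaussian tails*: $\mathbb Ee^{\varepsilon N^2}<\infty$ for some $\varepsilon>0$.
- **Girsanov's theorem under Beneš' condition** [7, Corollary 3.5.16]. Let $\theta$ be a progressively measurable functional of $B$ with $|\theta_t|\le C(1+\sup_{s\le t}|B_s|)$. Then $\exp(\int_0^T\theta\cdot dB-\frac12\int_0^T|\theta|^2dt)$ is a probability density, under which $B-\int_0^\cdot\theta\,dt$ is a Brownian motion.

Throughout, $\Theta>0$ is an arbitrary time horizon, and $L^pE$ means $L^p(0,\Theta;E)$. Constants may depend on $f,m,T,x_\pm$ and $\Theta$.

## 2. The linear part

Put $P=m\partial_t^2+\partial_t$. For $u,h\in H^2$ define
$$\begin{aligned}a(u,h)&=\langle Pu,Ph\rangle+2m\,\dot u(0)\cdot\dot h(0)\\&=m^2\langle\ddot u,\ddot h\rangle+\langle\dot u,\dot h\rangle+m\,\dot u(0)\cdot\dot h(0)+m\,\dot u(T)\cdot\dot h(T).\end{aligned}$$
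On $V$ we have $m^2\|\ddot h\|^2\le a(h,h)\le C\|\ddot h\|^2$. So the form $a$, with domain $V$, defines a positive self-adjoint operator $A$ on $H$ with compact inverse. For $u\in H^4$ and $h\in V$, integration by parts gives
$$a(u,h)=-\langle Lu,h\rangle+m(m\ddot u+\dot u)(T)\cdot\dot h(T)-m(m\ddot u-\dot u)(0)\cdot\dot h(0).$$
If $u\in D(A)$, testing against $C_c^\infty$ gives $Lu\in H$, and hence $u\in H^4$. Since $\dot h(0)$ and $\dot h(T)$ are arbitrary, we obtain
$$A=-\mathcal L,\qquad a(\bar x,h)=0\quad\text{for all }h\in V.\tag{4}$$

Let $(e_j)_{j\ge1}$ be an orthonormal eigenbasis of $A$, with nondecreasing eigenvalues $\lambda_j$. From now on $u_j=\langle u,e_j\rangle$. Let $\mathcal H^s$ be the Hilbert space with norm
$$\|u\|_s^2=\sum_j\lambda_j^{s/2}u_j^2 .$$
Thus $\mathcal H^2=V$, and $\mathcal H^{-s}$ is the dual of $\mathcal H^s$. Let $\Pi_n$ be the orthogonal projection onto $E_n=\operatorname{span}(e_1,\dots,e_n)$. In every $\mathcal H^s$, the $\Pi_n$ are contractions and converge strongly to the identity.

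**Lemma 1.** *We have $\lambda_j\ge cj^4$, and $\mathcal H^1=H^1_0$ with equivalent norms. Moreover,*
$$\|h\|_1^2\le\|h\|\,\|h\|_2,\qquad\|h\|_\infty^2\le C\|h\|\,\|h\|_1 .\tag{5}$$

*Proof.* Let $\Lambda$ be either $A^{1/2}$ or the Dirichlet operator $-\partial_t^2$. Both have domain $V$, and the two norms $\|\Lambda h\|$ are equivalent. The min–max principle gives the eigenvalue bound.

Minimising coordinate by coordinate in the eigenbasis of $\Lambda$ gives the standard $K$-functional identity
$$\int_0^\infty\inf_{h\in V}\big(\|u-h\|^2+s^2\|\Lambda h\|^2\big)\frac{ds}{s^2}=\frac\pi2\|\Lambda^{1/2}u\|^2\in[0,\infty].$$
Indeed, a coordinate with eigenvalue $\ell$ receives the weight $\int_0^\infty\ell^2(1+s^2\ell^2)^{-1}ds=\pi\ell/2$. The left sides for the two operators are comparable, so $\mathcal H^1=H_0^1$ with equivalent norms.

The first inequality in (5) is Cauchy–Schwarz. The second follows from $|h(t)|^2=2\int_0^th\cdot\dot h$. ∎

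**Lemma 2.** *The operator $\mathcal IG(\tau)=\int_0^\tau e^{-(\tau-\sigma)A}G(\sigma)\,d\sigma$ is bounded from $L^2\mathcal H^{-1}$ to $C([0,\Theta];\mathcal H^1)$. It is compact from $L^2\mathcal H^{-1}$ to $L^4\mathcal H^1$.*

*Proof.* Let $z=\mathcal IG$. Young's convolution inequality gives
$$\|z_j\|_{L^\infty}\le\lambda_j^{-1/2}\|G_j\|_{L^2},\qquad\|z_j\|_{L^4}\le\lambda_j^{-3/4}\|G_j\|_{L^2}.$$
The first bound gives $\sum_j\lambda_j^{1/2}\|z_j\|_{L^\infty}^2\le\|G\|_{L^2\mathcal H^{-1}}^2$. So the series for $z$ converges uniformly in $\mathcal H^1$, which proves the first claim. By the second bound and Minkowski's inequality,
$$\|(1-\Pi_n)z\|^2_{L^4\mathcal H^1}\le\sum_{j>n}\lambda_j^{1/2}\|z_j\|_{L^4}^2\le\lambda_{n+1}^{-1/2}\|G\|^2_{L^2\mathcal H^{-1}}.$$
Thus $\mathcal I$ is the norm limit of the operators $\Pi_n\mathcal I$, and these are compact by Arzelà–Ascoli. ∎

For $u_0\in H$ set
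$$y(\tau)=e^{-\tau A}u_0+Y(\tau),\qquad Y(\tau)=\sqrt2\int_0^\tau e^{-(\tau-\sigma)A}dW(\sigma).$$

**Lemma 3.** *Outside a null set that does not depend on $u_0$, the process $y$ is continuous in $H$ on $[0,\infty)$ and in $\mathcal H^1$ on $(0,\infty)$, and it lies in $L^4\mathcal H^1$. Both $\sup_{\tau\le\Theta}\|y(\tau)\|$ and $\|y\|_{L^4\mathcal H^1}$ have Gaussian tails.*

*Proof.* The coordinates of $Y$ are Ornstein–Uhlenbeck processes, so
$$\mathbb E\|Y(\tau+s)-Y(\tau)\|_1^2\le2\sum_j\lambda_j^{-1/2}(1-e^{-\lambda_js})\le2s^{1/8}\sum_j\lambda_j^{-3/8}\le Cs^{1/8}.$$
Since $Y$ is Gaussian, Kolmogorov's test shows that it has continuous paths in $\mathcal H^1$. By Fernique's theorem, $\sup_{\tau\le\Theta}\|Y(\tau)\|_1$ has Gaussian tails. The deterministic part has the stated continuity, and by (5),
$$\int_0^\infty\|e^{-\tau A}u_0\|_1^4\,d\tau\le\|u_0\|^2\int_0^\infty\|e^{-\tau A}u_0\|_2^2\,d\tau=\tfrac12\|u_0\|^4.\qquad∎$$

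## 3. The shift and the key inequality

Choose a polynomial $b:[0,T]\to\mathbb R^d$ with
$$b(0)=x_-,\quad b(T)=x_+,\quad\dot b(0)=\dot b(T)=0,\quad m\ddot b(0)=f(x_-),\quad m\ddot b(T)=f(x_+).$$
For a path $u$, define the paths
$$g(u)=f(b+u)-Pb,\qquad M(u)=Df(b+u).$$
The purpose of this choice is that **$g(u)$ vanishes at each endpoint at which $u$ vanishes.** In particular, $g$ maps $\mathcal H^1$ into itself.

The formula $\langle Pu,k\rangle=\int_0^T\dot u\cdot(k-m\dot k)\,dt$ extends $P$ to a bounded map $\mathcal H^1\to\mathcal H^{-1}$. For $u,h\in\mathcal H^1$ we can therefore define
$$\Phi(u)=\langle Pu,g(u)\rangle-\tfrac12\|g(u)\|^2,\qquad\langle F(u),h\rangle=\langle Ph,g(u)\rangle+\langle Pu-g(u),M(u)h\rangle.\tag{6}$$
On $V$, the quantity $\frac12\|u\|_2^2-\Phi(u)$ is the Onsager–Machlup action $\frac12\|Px-f(x)\|^2+m|\dot x(0)|^2$ of the path $x=b+u$; compare [8]. This motivates (6).

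By (H) and the chain rule, $g$ and $M$ are maps from $\mathcal H^1$ to $H^1$ that grow at most linearly and are Lipschitz on bounded sets. Since $H^1$ is an algebra, the maps $\Phi:\mathcal H^1\to\mathbb R$ and $F:\mathcal H^1\to\mathcal H^{-1}$ are also Lipschitz on bounded sets, and
$$\|F(u)\|_{-1}\le C(1+\|u\|_1)^2.\tag{7}$$
Differentiation under the integral shows that the gradient of $\Phi|_{E_n}$ is $\Pi_nF$.

**Lemma 4.** *With $u=x-b$ and $u_0=x_0-b$, equation (3) is equivalent to*
$$u=y+\mathcal IF(u).\tag{8}$$

*Proof.* Let $u,h\in V$ and $x=b+u$. Then $Pu-g(u)=Px-f(x)$. Also $a(b,h)=\langle Pb,Ph\rangle$, because $\dot b(0)=0$. Hence
$$\begin{aligned}\langle F(u),h\rangle+a(b,h)&=\langle Ph,f(x)\rangle+\langle Px-f(x),Df(x)h\rangle\\&=m\big[f(x)\cdot\dot h\big]_0^T+\big\langle(m\partial_t^2-\partial_t)[f(x)]+Df(x)^{\top}(Px-f(x)),\,h\big\rangle.\end{aligned}$$
By the chain rule this equals $\langle\mathcal N(x),h\rangle$, with the boundary term giving the Dirac terms. By (4) and continuity,
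$$\mathcal N(b+u)=F(u)+A(b-\bar x)\quad\text{in }\mathcal H^{-2},\qquad\text{for all }u\in\mathcal H^1.$$
Substitute this into (3), and use $\int_0^\tau e^{-\sigma A}A(b-\bar x)\,d\sigma=(1-e^{-\tau A})(b-\bar x)$. ∎

**Lemma 5.** *Let $v\in\mathcal H^1$, $w\in\mathcal H^2$ and $r=1+\|v\|_1$. Then*
$$\langle F(v+w)-F(v),w\rangle\le\tfrac14\|w\|_2^2+Cr^{8/5}\|w\|^2+Cr^2\min\big(\|w\|_\infty,\|w\|_\infty^2\big).\tag{9}$$
*Consequently,*
$$\langle F(v+w)-F(v),w\rangle\le\tfrac12\|w\|_2^2+Cr^4\|w\|^2,\tag{10}$$
$$\langle F(v+w),w\rangle\le\tfrac12\|w\|_2^2+Cr^{8/5}\|w\|^2+Cr^4.\tag{11}$$

*Proof.* Put $\delta g=g(v+w)-g(v)$ and $\delta M=M(v+w)-M(v)$. Then $|\delta g|+|\delta M|\le C|w|$ pointwise. The left side of (9) equals
$$\langle Pw,\delta g\rangle+\langle Pw-\delta g,M(v+w)w\rangle+\langle Pv-g(v),\delta M\,w\rangle.$$
Since $Df$ is bounded, the first two terms are at most $C\|w\|\,\|w\|_2$.

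For the third term, write $x=b+v$. Then
$$\partial_t\,\delta M=D^2f(x+w)\dot w+\big(D^2f(x+w)-D^2f(x)\big)\dot x .$$
As $D^2f$ is bounded and Lipschitz, it follows that
$$|\partial_t(\delta M\,w)|\le C|w|\big(|\dot w|+\min(1,|w|)\,|\dot x|\big).$$
Also $\|Pv-g(v)\|_{-1}+\|\dot x\|\le Cr$. So the third term is at most
$$Cr\|w\|_\infty\|w\|_1+Cr^2\min\big(\|w\|_\infty,\|w\|_\infty^2\big).$$
By (5), $\|w\|_\infty\|w\|_1\le C\|w\|^{5/4}\|w\|_2^{3/4}$. Young's inequality, with exponents $8/5$ and $8/3$ for this product, now gives (9).

For (10), bound the minimum by $\|w\|_\infty^2\le C\|w\|\,\|w\|_2$. For (11), bound it by $\|w\|_\infty\le C\|w\|_2$, and note that $\langle F(v),w\rangle\le Cr^2\|w\|_2$ by (7). In both cases, apply Young's inequality once more. ∎

## 4. Proof of (a) and (b)

We solve (8) pathwise on $[0,\Theta]$, outside the null set of Lemma 3. Put $\rho(\tau)=1+\|y(\tau)\|_1$.

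**A priori bound.** Let $u^n=\Pi_ny+z^n$, where $z^n$ solves the following locally Lipschitz ODE in $E_n$:
$$\frac{dz^n}{d\tau}=-Az^n+\Pi_nF(\Pi_ny+z^n),\qquad z^n(0)=0.$$
Inequality (11), with $v=\Pi_ny$ and $w=z^n$, gives
$$\frac d{d\tau}\|z^n\|^2+\|z^n\|_2^2\le C\rho^{8/5}\|z^n\|^2+C\rho^4.$$
By the inequalities of Gronwall and Hölder, $z^n$ exists on $[0,\Theta]$ and
$$\|z^n(\tau)\|^2+\int_0^\tau\|z^n\|_2^2\,d\sigma\le K:=C\|\rho\|_{L^4}^4\exp\big(C\|\rho\|_{L^4}^{8/5}\big).\tag{12}$$
By (5), $\int_0^\Theta\|z^n\|_1^4\,d\tau\le K^2$. Hence $u^n$ is bounded in $L^4\mathcal H^1$, and by (7), $F(u^n)$ is bounded in $L^2\mathcal H^{-1}$.

**Existence.** We have $z^n=\mathcal I\,\Pi_nF(u^n)$. By the compactness in Lemma 2, every subsequence has a further subsequence along which $z^n$ converges in $L^4\mathcal H^1$, to $z$ say. Along it, $u^n\to u:=y+z$ in $L^4\mathcal H^1$.

By continuity of $F$, we have $F(u^n)\to F(u)$ in measure. By (7), the functions $\|F(u^n)\|_{-1}^2$ are uniformly integrable on $[0,\Theta]$. So $F(u^n)$, and with it $\Pi_nF(u^n)$, converges to $F(u)$ in $L^2\mathcal H^{-1}$. The first part of Lemma 2 now gives
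$$z^n\to z=\mathcal IF(u)\quad\text{in }C([0,\Theta];\mathcal H^1).\tag{13}$$
Thus $u$ solves (8) and lies in $L^4\mathcal H^1$.

**Uniqueness.** Let $b+\tilde u$ be any mild solution. Put $w=\tilde u-u$ and $G=F(\tilde u)-F(u)$. For $\varepsilon>0$ we have $G\in L^2(\varepsilon,\Theta;\mathcal H^{-1})$, and $dw_j/d\tau=-\lambda_jw_j+G_j$ on $[\varepsilon,\Theta]$. Multiply by $2w_j$, integrate, and sum over $j$:
$$\|w(\tau)\|^2+2\int_\varepsilon^\tau\|w\|_2^2\,d\sigma=\|w(\varepsilon)\|^2+2\int_\varepsilon^\tau\langle G,w\rangle\,d\sigma.$$
The summation is justified because $\int_\varepsilon^\tau\|G\|_{-1}\|w\|_1\,d\sigma<\infty$. In particular, $w(\sigma)\in\mathcal H^2$ for almost every $\sigma$. Now (10) with $v=u$, and Gronwall's inequality, give
$$\|w(\tau)\|^2\le\|w(\varepsilon)\|^2\exp\Big(C\int_0^\Theta(1+\|u\|_1)^4\,d\sigma\Big).$$
Letting $\varepsilon\downarrow0$ shows that $w=0$.

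**Conclusion.** By uniqueness, (13) holds along the whole sequence, and the solutions for different $\Theta$ agree. In particular,
$$u^n(\tau)\to u(\tau)\quad\text{in }\mathcal H^1\text{ for every }\tau>0.\tag{14}$$
As a pointwise limit of the $u^n$, the solution is adapted and jointly measurable in $u_0$ and the noise. Continuity in $H$ and statement (b) follow from (13) and Lemma 3. Finally, $\|z(\tau)\|^2\le K$ by (12). Since $8/5<2$, Lemma 3 shows that $K$ has all moments. This proves (a) and (b). ∎

## 5. The target measure

Let $\nu$ be the law of $\sum_j\lambda_j^{-1/2}\eta_je_j$, where the $\eta_j$ are independent standard Gaussians. It is a probability measure on $\mathcal H^1$, because $\sum_j\lambda_j^{-1/2}<\infty$.

**Proposition 6.** *The bridge law $Q$ exists, $Z=\int e^\Phi d\nu$ is finite, and $Q$ is the image of $\mu=Z^{-1}e^\Phi\nu$ under $u\mapsto b+u$.*

*Proof.* The process $U=X-b$ is the unique solution of
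$$m\dot U(t)+U(t)=mv_0+B(t)+\int_0^tg(U)\,ds,\qquad U(0)=0,\tag{15}$$
and we must condition it on $U(T)=0$. Let $R$ be its law on $C^1=C^1([0,T];\mathbb R^d)$, and let $R_0$ be the law obtained when $g$ is replaced by $0$. Gronwall's inequality gives $\|U\|_{C^1}\le C(1+|v_0|+\|B\|_\infty)$. So the $C^1$ norm has Gaussian tails under $R$.

*Step 1: the Gaussian bridge.* In this step and the next, let $U$ solve (15) with $g$ replaced by $0$. Give $\mathcal K=\{h\in H^2:h(0)=0\}$ the inner product $a$, and set
$$\eta(h)=2m\,\dot h(0)\cdot v_0+\int_0^TPh\cdot dB.$$
Then $\mathbb E\,\eta(h)^2=a(h,h)$. Since $\dot h(0)$ and $Ph$ can be prescribed freely, $\eta$ is an isometry from $\mathcal K$ onto the Gaussian space spanned by $v_0$ and $B$.

The function $k(t)=\mathbb E[\eta(h)U(t)]$ satisfies $k(0)=0$ and
$$m\dot k(t)+k(t)=m\dot h(0)+\int_0^tPh\,ds=m\dot h(t)+h(t).$$
So $k=h$. Hence $U(t)=\sum_i\eta(h_i)h_i(t)$ in mean square, for every orthonormal basis $(h_i)$ of $\mathcal K$.

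The subspace $V\subset\mathcal K$ is the kernel of evaluation at $T$. This evaluation therefore restricts to an isomorphism $V^\perp\to\mathbb R^d$; call its inverse $\kappa$. Take the orthonormal basis $(\lambda_j^{-1/2}e_j)$ of $V$, and complete it by one of $V^\perp$. The expansion becomes
$$U=\beta+\kappa\xi.$$
Here $\beta\sim\nu$, and $\xi=U(T)$ is independent of $\beta$ and has a nondegenerate Gaussian law $\gamma$. In particular, $\nu(C^1)=1$.

*Step 2: the density.* Conditionally on $v_0$, the process $g(U)$ satisfies Beneš' condition. Hence
$$\frac{dR}{dR_0}(U)=\exp\Big(\int_0^Tg(U)\cdot dB-\tfrac12\|g(U)\|^2\Big).$$
We have $dB=m\,d\dot U+\dot U\,dt$, and $g(U)$ is a $C^1$ path that vanishes at $0$. Integration by parts shows that the exponent is $\tilde\Phi(U)$, where
$$\tilde\Phi(u)=m\,g(u)(T)\cdot\dot u(T)+\int_0^T\dot u\cdot\big(g(u)-m\,\partial_t[g(u)]\big)\,dt-\tfrac12\|g(u)\|^2 .$$
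On $C^1\cap\mathcal H^1$ the boundary term vanishes, so $\tilde\Phi=\Phi$ there. Since $Df$ is bounded and Lipschitz,
$$|\tilde\Phi(u+k)-\tilde\Phi(u)|\le C\|k\|_{C^1}(1+\|u\|_{C^1})^2\qquad\text{whenever }\|k\|_{C^1}\le1.\tag{16}$$

*Step 3: conditioning.* Under $R$, the pair $(\beta,\xi)$ has law $e^{\tilde\Phi(\beta+\kappa\xi)}\nu(d\beta)\gamma(d\xi)$. So a version of the law of $\beta$ given $\xi$ is proportional to $e^{\tilde\Phi(\beta+\kappa\xi)}\nu(d\beta)$. To see that it is defined and continuous near $\xi=0$, put
$$S(\beta)=\sup_{|\xi|\le\varepsilon}e^{\tilde\Phi(\beta+\kappa\xi)}.$$
For small $\varepsilon$ and any $u=\beta+\kappa\xi$ with $|\xi|\le\varepsilon$, inequality (16) gives
$$S(\beta)\le\exp\big(\tilde\Phi(u)+C\varepsilon(1+\|u\|_{C^1})^2\big).$$
Integrating against $\nu\otimes\gamma$ over $\{|\xi|\le\varepsilon\}$, we get
$$\gamma(|\xi|\le\varepsilon)\int S\,d\nu\le\int e^{C\varepsilon(1+\|u\|_{C^1})^2}R(du).$$
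The right side is finite for small $\varepsilon$, so $S\in L^1(\nu)$. Thus $Z<\infty$. By dominated convergence, the conditional law of $\beta+\kappa\xi$ is weakly continuous on $\{|\xi|\le\varepsilon\}$. Its value at $\xi=0$ is $\mu$. ∎

## 6. Proof of (c)

We need the classical reversibility of finite-dimensional gradient diffusions, which goes back to Kolmogorov [9]. We include the standard proof.

**Lemma 7.** *Let $\Psi\in C^1(\mathbb R^n)$ have a locally Lipschitz gradient, and let $B'$ be a Brownian motion in $\mathbb R^n$. Suppose that $d\zeta=-\nabla\Psi(\zeta)\,d\tau+\sqrt2\,dB'$ does not explode. Then*
$$\int\psi(v)\,\mathbb E_v\varphi(\zeta(\tau))\,e^{-\Psi(v)}\,dv$$
*is symmetric in $\varphi,\psi\in C_c(\mathbb R^n)$.*

*Proof.* First let $\Psi\in C_c^\infty$, and start $\zeta$ from the measure $e^{-\Psi}dv$. Take as reference the path measure of $\sqrt2B'$ started from Lebesgue measure. By the formulas of Girsanov and Itô, the path measure of $\zeta$ has density
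$$\exp\Big(-\tfrac12\Psi(\zeta(0))-\tfrac12\Psi(\zeta(\tau))+\int_0^\tau\big(\tfrac12\Delta\Psi-\tfrac14|\nabla\Psi|^2\big)(\zeta(\sigma))\,d\sigma\Big).$$
Both this density and the reference measure are invariant under time reversal, which gives the symmetry.

In general, approximate $\Psi$ in $C^1_{\rm loc}$ by functions in $C_c^\infty$. Each path of $\zeta$ is bounded on $[0,\tau]$, so Gronwall's inequality shows that the corresponding solutions converge pathwise to $\zeta$. The symmetry passes to the limit by bounded convergence. ∎

Write $u(\tau;v)$ and $u^n(\tau;v)$ for the processes of Section 4 with $u_0=v$. The process $u^n$ starts at $\Pi_nv$, does not explode, and solves
$$du^n=\big(-Au^n+\Pi_nF(u^n)\big)\,d\tau+\sqrt2\,\Pi_n\,dW.$$
This is the gradient diffusion on $E_n$ with potential $\Psi(v)=\frac12\|v\|_2^2-\Phi(v)$. Moreover, the measure $e^{-\|v\|_2^2/2}dv$ on $E_n$ is proportional to $\nu\circ\Pi_n^{-1}$.

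Let $\varphi,\psi:\mathcal H^1\to\mathbb R$ be bounded and continuous, **with bounded support**. By Lemma 7,
$$\int\psi(\Pi_nv)\,e^{\Phi(\Pi_nv)}\;\mathbb E\,\varphi\big(u^n(\tau;v)\big)\,\nu(dv)$$
is symmetric in $\varphi$ and $\psi$. Since $\Phi$ is bounded on bounded sets, $\psi e^\Phi$ is a bounded continuous function on $\mathcal H^1$. So the integrand is bounded uniformly in $n$, and it converges pointwise by (14). The same holds with $\varphi$ and $\psi$ exchanged. Letting $n\to\infty$ and dividing by $Z$, we obtain
$$\int\psi(v)\,\mathbb E\,\varphi(u(\tau;v))\,\mu(dv)=\int\varphi(v)\,\mathbb E\,\psi(u(\tau;v))\,\mu(dv).$$

Because $\mu$ is a probability measure, this identity extends to all bounded continuous $\varphi$ and $\psi$: multiply them by cutoffs increasing to $1$ and use bounded convergence. Thus $\mu$ is reversible for (8), and the choice $\psi=1$ shows that it is invariant. By Lemma 4 and Proposition 6, this is statement (c). ∎
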